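\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Con}[Th]{Construction}
\newtheorem{Rem}[Th]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
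\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\ul}{\underline}

\begin{document}

\title[Extensions of group schemes and transfers]{On extensions of commutative group schemes in sheaves with transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}

\begin{center}
\begin{minipage}[t]{0.8\linewidth}
Abstract. Let $G$ be a finite locally free and $H$ a smooth quasi-projective commutative group scheme over a Noetherian ring. We show that $\RHom(\ul G,\ul H)$, taken in \'etale sheaves with transfers, is the cohomology of an explicit two-term complex of smooth group schemes. In particular, Cartier duality and Grothendieck's formula for the co-Lie complex hold there without truncation. For an arbitrary field $k$, we deduce that the bounded derived category of all commutative algebraic $k$-groups embeds fully faithfully, with integer coefficients, into the derived category of \'etale sheaves with transfers. By work of Breen, both results are false without transfers.
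\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}\label{Sec1}

Commutative group schemes are usually studied as abelian sheaves for the flat topology. This gives the right homomorphisms and the right $\Ext^1$, but not the right higher extensions. Two classical dualities show the problem.

Let $G$ be a finite locally free commutative group scheme, with Cartier dual $G^\vee$. Cartier duality can be written as
\[
\tau^{\leq 1}R\mathcal{H}om(G,\Gm)\simeq G^\vee,
\]
see \cite[VIII, 3.3.1]{SGA7}. Its additive counterpart is Grothendieck's formula \cite[\S 14]{MM}
\[
\tau^{\leq 1}R\mathcal{H}om(G,\Ga)\simeq \ell_{G^\vee}^{\vee},
\]
where $\ell_{G^\vee}$ is the derived restriction of the cotangent complex of $G^\vee$ to the origin.

Neither truncation can be removed. Breen found that $\Ext^2(\alpha_2,\Gm)\neq 0$ for sheaves over an algebraically closed field of characteristic $2$ \cite{BrI}. He also showed that in characteristic $p$ the groups $\Ext^i(\Ga,\Ga)$ are non-zero for infinitely many $i$ \cite{BrII}. By contrast, commutative algebraic groups over an algebraically closed field form a category of homological dimension at most $2$ \cite{Oort}. The extra classes are the reason for inverting $2$ in the duality theory of group stacks \cite{Bro}. See \cite{RR} for the corresponding difficulties with abelian schemes.

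A commutative group scheme has more structure than its sheaf of points records: one can add up the points of a family of zero-cycles. This makes it a presheaf $\ul G$ on a category $Cor_R$, whose morphisms are formal differences of maps to symmetric powers. Molokov and Vologodsky \cite{MV} considered this category over a field of characteristic $0$. They resolved $\ul G$ by iterated symmetric powers and proved that abelian varieties have no higher extensions as presheaves or Nisnevich sheaves on $Cor_k$.

We work with the category $Sh_\et(Cor_R)$ of \'etale sheaves, over any Noetherian ring $R$. Its objects are evaluated on all flat quasi-projective $R$-schemes, including non-reduced ones. We write $\RHom_{tr}$ and $\Ext^i_{tr}$ for the derived functors in this category. Our purpose is to show that the extra classes disappear there.

For $G$ as above and a smooth group scheme $H$, let $C^0(G,H)=\Res_{G/R}H$ be the group scheme of maps of schemes $G\to H$. Let $C^1(G,H)$ be the group scheme of symmetric $2$-cocycles $G\times G\to H$. With the differential $\delta f(x,y)=f(x)+f(y)-f(x+y)$, they form a complex $C^\bullet(G,H)$ in degrees $0$ and $1$.

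\begin{Th}\label{Int1}
Let $R$ be a Noetherian ring. Let $G$ be a finite locally free and $H$ a smooth quasi-projective commutative $R$-group scheme. Then $C^1(G,H)$ is smooth, and there is a natural quasi-isomorphism
\[
\RHom_{tr}(\ul G,\ul H)\simeq R\Gamma_\et(R,C^\bullet(G,H)).
\]
In particular, $\Ext^i_{tr}(\ul G,\ul H)=0$ for $i\geq 2$ if $R$ is strictly henselian. Moreover,
\[
\RHom_{tr}(\ul G,\ul{\Gm})\simeq R\Gamma_{fppf}(R,G^\vee),\qquad
\RHom_{tr}(\ul G,\ul{\Ga})\simeq \RHom_R(\ell_{G^\vee},R).
\]
\end{Th}

For $H=\Gm$, the complex $C^\bullet(G,H)$ is B\'egueri's resolution of $G^\vee$ \cite{Beg}. What is new is that it computes all the higher extensions.

Over a field $k$ we can treat all groups. Let $\A_k$ be the abelian category of commutative $k$-group schemes of finite type. Resolving by smooth groups gives an exact functor $\rho$ on $D^b(\A_k)$, with $\rho(G)=\ul G$ for smooth $G$.

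\begin{Th}\label{Int2}
For every field $k$, the functor
\[
\rho\colon D^b(\A_k)\to D(Sh_\et(Cor_k))
\]
is fully faithful.
\end{Th}

The closest earlier results concern sheaves on smooth varieties over a perfect field. Orgogozo \cite{Org}, following Voevodsky, embedded the derived category of $1$-motives into Voevodsky motives with rational coefficients. Barbieri-Viale and Kahn \cite{BVK} did this after inverting only the exponential characteristic. Binda, Merici and Saito \cite{BMS} included vector groups in characteristic $0$, using logarithmic motives. In Theorem~\ref{Int2} no prime is inverted, the field may be imperfect, and unipotent and infinitesimal groups are allowed.

There is also a relative statement for finite groups.

\begin{Cor}\label{Int3}
Let $R$ be a henselian Noetherian local ring, and let $\mathcal F_R$ be the exact category of finite locally free commutative $R$-group schemes. For $H\in\mathcal F_R$, let $\rho(H)=[\ul E\to\ul{E/H}]$, where $E$ is a smooth quasi-projective commutative group scheme containing $H$. Then, for all $G,H\in\mathcal F_R$ and all $i$,
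\[
\Ext^i_{\mathcal F_R}(G,H)\simeq \Ext^i_{tr}(\ul G,\rho(H)).
\]
\end{Cor}

Over a base which is not a field, our results are limited to finite $G$. We do not compute higher extensions of abelian schemes over a general base.

The proofs use the resolution of \cite{MV} and three observations about it. First, its complex of functions is dual to the standard cotangent complex of the algebra $\OO(G)^\vee$. Second, although each term has infinitely many components, finitely many of them suffice to compute a given $\Ext$ group. Third, exactness on these singular quotient schemes can be tested on completed local rings, where it becomes linear algebra. Resolution of singularities is not used.

Section~\ref{Sec2} sets up sheaves with transfers over a ring. Section~\ref{Sec3} contains two criteria of exactness. In section~\ref{Sec4} we study the resolution, and in section~\ref{Sec5} we prove the results stated above.

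\section{Symmetric powers and sheaves with transfers}\label{Sec2}

This section collects the foundations. Transfers defined through symmetric powers go back to Deligne \cite[XVII, 6.3]{SGA4}; see also \cite{Rydh}. Throughout, $R$ is Noetherian and all group schemes are commutative.

Let $Sch_R$ be the category of flat quasi-projective $R$-schemes. For $X\in Sch_R$ and a subgroup $W$ of the symmetric group $\Sigma_n$, the quotient $X^n/W$ is quasi-projective. It is covered by the open sets $U^n/W$ with $U\subset X$ affine. It is flat and commutes with every base change. Indeed, by Lazard's theorem it suffices to check this for $(B^{\otimes n})^W$ with $B$ a finite free module, and then the orbit sums form a basis. The map $X^n\to X^n/W$ is finite and schematically dominant.

Put $S^nX=X^n/\Sigma_n$, $S^\bullet X=\coprod_{n\geq 0}S^nX$ and $S^+X=\coprod_{n\geq 1}S^nX$. On disjoint unions of objects of $Sch_R$, the functors $S^\bullet$ and $S^+$ are the monads for commutative monoids and commutative semigroups.

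\begin{Def}
The additive category $Cor_R$ has the same objects as $Sch_R$. The group of morphisms from $T$ to $X$, called correspondences, is the group completion of $\Mor(T,S^\bullet X)$. Composition comes from the monad $S^\bullet$. We denote by $Sh_\et(Cor_R)$ the category of additive presheaves on $Cor_R$ which are \'etale sheaves on $Sch_R$.
\end{Def}

We write $\Z_{tr}[X]$ for the presheaf represented by $X$, and also for the associated sheaf. For an infinite disjoint union it denotes the direct sum. A group scheme $G\in Sch_R$ defines $\ul G\in Sh_\et(Cor_R)$: the pullback of $f\colon X\to G$ along $T\to S^nX$ is the composite $T\to S^nX\to S^nG\to G$.

\begin{Lemma}\label{Cech}
\'Etale sheafification preserves transfers. The category $Sh_\et(Cor_R)$ is a Grothendieck abelian category, forgetting transfers is exact, and $\Ext^i_{tr}(\Z_{tr}[X],F)=H^i_\et(X,F)$.
\end{Lemma}

\begin{proof}
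As in \cite[Lecture 6]{MVW}, all this follows formally from one fact: for an \'etale covering $U\to X$, the \v{C}ech complex
\[
\ldots\to\Z_{tr}[U\times_XU]\to\Z_{tr}[U]\to\Z_{tr}[X]\to 0
\]
is exact on every strictly henselian local scheme $T$.

Let $K$ be an algebraic closure of the residue field of $T$. For $x\in X(K)$, let $M_x\subset\Mor(T,S^\bullet X)$ be the monoid of maps whose value at $\Spec K$ is a multiple of $x$. A quotient by a finite group depends, \'etale locally, only on the inertia group \cite[V, 2.2]{SGA1}. Hence $S^aX\times S^bX\to S^{a+b}X$ is \'etale at pairs of cycles with disjoint supports, and $S^nU\to S^nX$ is \'etale at the cycles $n\cdot u$. It follows that $\Mor(T,S^\bullet X)=\bigoplus_xM_x$, and that $M_u\simeq M_x$ when $u$ lies over $x$. Thus the value of the complex on $T$ is the sum, over $x$, of the group completion of $M_x$ tensored with the augmented chain complex of the simplex on the non-empty set $U_x$. This is exact.
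\end{proof}

\begin{Rem}\label{Weil}
Let $\Z_{tr}[Y_\bullet]$ be a chain complex in degrees $\geq 0$, with each $Y_r$ finite and flat over $R$. Let $H\in Sch_R$ be a smooth group scheme. Correspondences are compatible with base change, so $\Res_{Y_\bullet/R}H$ is a complex of smooth group schemes. Apply $U\mapsto I(Y_\bullet\times U)$, for $U$ \'etale over $R$, to an injective resolution $I$ of $\ul H$. Since finite direct images are exact, we get
\[
\RHom_{tr}(\Z_{tr}[Y_\bullet],\ul H)\simeq R\Gamma_\et(R,\Res_{Y_\bullet/R}H).
\]
\end{Rem}

\begin{Lemma}\label{low}
Let $k$ be a field and $G,H\in\A_k$, with $H$ smooth. Then $\Ext^i_{\A_k}(G,H)=\Ext^i_{tr}(\ul G,\ul H)$ for $i=0,1$.
\end{Lemma}

\begin{proof}
A structure of transfers on the sheaf represented by a group $E$ is determined by the pullbacks $S^nE\to E$ of $id_E$ along the tautological correspondences. By additivity, their composites with $E^n\to S^nE$ are the sum maps. So the structure is unique, and homomorphisms respect it. This settles $i=0$.

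An extension of $\ul G$ by $\ul H$ is an $H$-torsor over $G$. It is therefore a group algebraic space of finite type over $k$, hence an object of $\A_k$ \cite[Lemma 4.2]{Artin}, and its transfers are the canonical ones. Conversely, an extension in $\A_k$ with smooth kernel is exact for the \'etale topology.
\end{proof}

\section{Two criteria of exactness}\label{Sec3}

Here we reduce the exactness of certain complexes of \'etale sheaves to statements over algebraically closed fields. We use freely that \'etale and flat cohomology agree for smooth group schemes \cite[III, 11.7]{Gr}.

\begin{Lemma}\label{smooth}
Let $E'\to E\to E''$ be a complex of smooth $R$-group schemes. Suppose that, for every algebraically closed field $K$ over $R$, it is exact on $K$-points and on Lie algebras over $K$. Then $E'\to\ker(E\to E'')$ is smooth and surjective. In particular, the complex is exact for the \'etale topology.
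\end{Lemma}

\begin{proof}
Surjectivity is clear. The Lie algebras form a complex of finite projective modules which is exact in the middle on all fibers. It is therefore locally split, and remains exact in the middle after tensoring with any module.

Let $J$ be an ideal of square zero in an $R$-algebra $B$. Let $z\in E(B)$ be a cocycle whose reduction is the image of $e\in E'(B/J)$. Lift $e$ to $\tilde e\in E'(B)$. Then $z-d\tilde e$ is a cocycle in $\Lie E\otimes J$, so it comes from $\Lie E'\otimes J$. Correcting $\tilde e$, we obtain a lift of $e$ with image $z$.
\end{proof}

The second criterion needs no flatness. By a \emph{finite complex over} a scheme $Z$ we mean a chain complex $Z_\bullet$, in degrees $\geq 0$, in the additive category freely generated by finite $Z$-schemes.

\begin{Lemma}\label{local}
Let $k$ be a field, $Z\in Sch_k$, and $Z_\bullet$ a finite complex over $Z$. Let $H\in\A_k$ be smooth and $m\geq 0$. Suppose that, for every algebraically closed $K\supset k$ and every $z\in Z(K)$, the complexes
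\[
H(Z_\bullet\times_Z\widehat O),\qquad \Ga(Z_\bullet\times_Z\widehat O),\qquad\text{where } \widehat O=\widehat\OO_{Z_K,z},
\]
are exact in degrees $\leq m$. Then $\Ext^i_{tr}(\Z_{tr}[Z_\bullet],\ul H)=0$ for $i\leq m$.
\end{Lemma}

\begin{proof}
These groups are the hypercohomology of the complex of \'etale sheaves $U\mapsto H(Z_\bullet\times_ZU)$ on $Z$. So it suffices to show that $H(Z_\bullet\times_ZO)$ is exact in degrees $\leq m$ for every strict henselization $O$ of $Z$. Let $K$ be an algebraic closure of the residue field of $O$. We obtain a point $z\in Z(K)$ and a faithfully flat local homomorphism $O\to\widehat O$.

Suppose first that $k$ is perfect. Then $K/k$ is separable and $Z_K$ is excellent, so $O\to\widehat O$ is regular. By Popescu's theorem \cite[Tag 07GC]{Stacks}, $\widehat O$ is a filtered colimit of smooth $O$-algebras $B$. Each $B$ has non-empty closed fiber, so it has a retraction $B\to O$, because $O$ is strictly henselian. A cocycle of degree $\leq m$ over $O$ becomes a coboundary over $\widehat O$, hence over some $B$, hence over $O$.

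In general, put $C(T)=H(Z_\bullet\times_Z(O\otimes_kT))$ for a $k$-algebra $T$. By the perfect case, a class in $H^iC(k)$ with $i\leq m$ dies in $H^iC(k')$ for some finite purely inseparable $k'/k$. Let $T_j=k'^{\otimes(j+1)}$. Finite $O$-schemes have no higher flat cohomology with coefficients in $H$, so $C(k)\simeq\operatorname{Tot}C(T_\bullet)$.

Multiplication maps $T_\bullet$ onto the constant cosimplicial ring $k'$, with nilpotent kernels $J_j$. The map $C(T_j)\to C(k')$ is surjective. Its kernel has a finite filtration with quotients
\[
\Lie H\otimes_k\Ga(Z_\bullet\times_ZO)\otimes_kJ_j^a/J_j^{a+1}.
\]
These are exact in degrees $\leq m$, by faithful flatness of $O\to\widehat O$. So the fiber of $C(k)\to C(k')$ has no cohomology in degrees $\leq m$, and $H^iC(k)\to H^iC(k')$ is injective.
\end{proof}

We will check the hypotheses of both lemmas with the following filtration.

\begin{Con}\label{filt}
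Let $K$ be algebraically closed. Let $\Lambda$ be a finite product of complete Noetherian local $K$-algebras with residue field $K$, and let $I$ be its set of maximal ideals. Give $\Lambda$ a multiplicative filtration which defines its topology and in which $\Fil^1$ is the radical. Filter $\Lambda^{\widehat\otimes n}$ by total degree, and give $\Lambda_W=(\Lambda^{\widehat\otimes n})^W$ the induced filtration. A linear splitting of the filtration of $\Lambda$ splits that of $\Lambda^{\widehat\otimes n}$ equivariantly, so
\[
\gr\Lambda_W=\big((\gr\Lambda)^{\otimes n}\big)^W.
\]
For a smooth $K$-group $H$, the kernels of $H(\Lambda_W)\to H(\Lambda_W/\Fil^a)$ form a complete filtration. Its quotients are
\[
\gr^0=\Hom(\Z[I^n/W],H(K)),\qquad \gr^a=\Lie H\otimes\gr^a\Lambda_W\quad(a\geq 1).
\]
Recall that a complex with a complete filtration is exact in degree $i$ if all its graded pieces are exact in degree $i$.
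\end{Con}

\section{The resolution by symmetric powers}\label{Sec4}

In this section $G\in Sch_R$ is a group scheme. We recall the resolution of $\ul G$, relate it to the cotangent complex, and show that it can be truncated to a complex of finite type.

\subsection{The resolution}
The following is the construction of \cite[Section 5.2]{MV}, with $S^+$ in place of $S^\bullet$.

\begin{Con}
Put $X_r=(S^+)^{\circ r}G$ and $P_r=\Z_{tr}[X_r]$. There are face maps $d_0,\ldots,d_r\colon P_r\to P_{r-1}$. The face $d_0$ is the tautological correspondence from $S^+X_{r-1}$ to $X_{r-1}$. The inner faces come from $S^+S^+\to S^+$, and $d_r$ comes from the sum $S^+G\to G$. Their alternating sum makes $P=P(G)$ a complex, functorial in $G$.
\end{Con}

\begin{Prop}\label{res}
The complex $P$ is a resolution of $\ul G$.
\end{Prop}

\begin{proof}
Let $T$ be connected. The presheaf $P_r$ takes on $T$ the group completion of the monoid $M_r=\Mor(T,X_{r+1})\sqcup\{0\}$. The augmentation $M_\bullet\to G(T)\sqcup\{0\}$ is a weak equivalence, since the unit of the monad provides an extra degeneracy. By a theorem of Quillen \cite{QII}, a commutative monoid and its group completion have weakly equivalent classifying spaces. Hence degreewise group completion preserves weak equivalences of simplicial commutative monoids. The group completion of $G(T)\sqcup\{0\}$ is $G(T)$.
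\end{proof}

Explicitly, $X_r=\coprod_\tau G^n/W_\tau$. Here $\tau$ runs over the isomorphism classes of rooted trees with all leaves at height $r$, the \emph{weight} $n$ is the number of leaves, and $W_\tau\subset\Sigma_n$ is the automorphism group of $\tau$. For given $r$ and $n$ there are finitely many trees. After pullback to $G^n$, every face is a formal sum of homomorphisms $G^n\to G^{n'}$ followed by quotient maps. These homomorphisms are given by integer matrices which do not depend on $G$.

No face increases the weight. So the components of weight $\leq N$ form a subcomplex $P^{\leq N}$. In the quotient $P^{\leq n}/P^{\leq n-1}$, each outer face is either zero or an identity map, and each inner face is a quotient map. Thus this quotient is given by a finite complex over $S^nG$. The same filtration is familiar in the theory of commutative algebras, where it leads to partition complexes; see \cite{AB}.

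\subsection{The cotangent complex}
Let $D$ be a projective $R$-module with a commutative and associative multiplication, and let $\epsilon\colon D\to R$ be linear and multiplicative. Define a complex $L(D)$ by
\[
L(D)_r=(\Sym^+)^{\circ r}D=\bigoplus_\tau(D^{\otimes n})_{W_\tau}.
\]
The inner faces come from the monad $\Sym^+$, the last face comes from the multiplication of $D$, and
\[
d_0(x_1\cdots x_s)=\sum_j\Big(\prod_{i\neq j}\epsilon(x_i)\Big)x_j,
\]
where $\epsilon$ is extended multiplicatively. This complex is also filtered by weight.

\begin{Prop}\label{cot}
The complex $L(D)$ computes the derived fiber at $\epsilon$ of the cotangent complex of the unital algebra $R\oplus D$. If $D$ is unital and $\epsilon(1)=1$, this is $\mathbb L_{D/R}\otimes^L_DR$. For finite $G$, we have
\[
\RHom_{tr}(\ul G,\ul{\Ga})\simeq\RHom_R(\ell_{G^\vee},R),
\]
and this complex has cohomology only in degrees $0$ and $1$.
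\end{Prop}

\begin{proof}
The simplicial ring $\Sym(L(D)_r)=R\oplus(\Sym^+)^{\circ(r+1)}D$ is the standard resolution of $R\oplus D$ by symmetric algebras on projective modules. Its cotangent space at $\epsilon$ is $L(D)_r$, and the formula for $d_0$ is the Leibniz rule. In the unital case $R\oplus D\simeq R\times D$, and the point $\epsilon$ lies on the second factor.

Now let $G$ be finite. Take $D=\OO(G)^\vee=\OO(G^\vee)$, and let $\epsilon$ be evaluation at $1\in\OO(G)$, which is the origin of $G^\vee$. Then $\Ga(X_r)=\Hom_R(L(D)_r,R)$. The faces correspond, since $d_0$ is dual to $f\mapsto\sum_jf(x_j)$. The components of $X_r$ are affine, so the formula follows from Proposition~\ref{res}. Finally, a finite locally free group scheme is a local complete intersection over its base, so $\ell_{G^\vee}$ is perfect with amplitude in $[-1,0]$.
\end{proof}

The graded piece of weight $n$ of $L(D)$ depends only on the underlying module of $D$. We denote it by $K_n(D)$.

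\begin{Lemma}\label{weights}
Let $V$ be a vector space over a field $k$. If $n>(m+1)!$, then $K_n(V)$ is exact in degrees $\leq m$.
\end{Lemma}

\begin{proof}
Let $B=k\oplus V$, with $V$ of square zero and of weight $1$. By Proposition~\ref{cot}, $K_n(V)$ is the part of weight $n$ of $\mathbb L_{B/k}\otimes^L_Bk$. The shift of the latter by one is $M=\mathbb L_{k/B}$, and $\pi_0M=0$. We show by induction on $j\geq 1$ that $\pi_jM$ has weights $\leq j!$.

Quillen's spectral sequence \cite[Theorem 6.3]{QI} has the form
\[
E^2_{s,t}=\pi_{s+t}(\Sym^tM)\Rightarrow \operatorname{Tor}^B_{s+t}(k,k),\qquad s,t\geq 0,
\]
and it respects weights. The group $\operatorname{Tor}^B_j(k,k)=V^{\otimes j}$ has weight $j$. No non-zero differential arrives at the line $t=1$. The differentials leaving $\pi_jM$ land in subquotients of $\pi_{j-1}(\Sym^tM)$ with $2\leq t\leq j-1$.

Represent $M$ by a simplicial graded vector space whose normalized complex has zero differential. By induction, $M_{j-1}$ has weights $\leq(j-1)!$. So the groups $\pi_{j-1}(\Sym^tM)$ above have weights $\leq (j-1)\cdot(j-1)!\leq j!$. The claim follows.
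\end{proof}

\subsection{Truncation by weight}

\begin{Prop}\label{trunc}
Let $H\in Sch_R$ be a smooth group scheme. Suppose that $R$ is a field or that $G$ is finite. If $N\geq(m+2)!$, then
\[
\Ext^i_{tr}(\ul G,\ul H)\to\Ext^i_{tr}(P^{\leq N},\ul H)
\]
is bijective for $i\leq m$.
\end{Prop}

\begin{proof}
Let $Z_\bullet$ be the finite complex over $S^nG$ given by $P^{\leq n}/P^{\leq n-1}$. It suffices to show that $\Ext^i_{tr}(\Z_{tr}[Z_\bullet],\ul H)=0$ for $i\leq m+1$ and $n>(m+2)!$. Indeed, $\RHom_{tr}(P/P^{\leq N},\ul H)$ is then a derived limit of complexes without cohomology in degrees $\leq m+1$.

Let $K$ be an algebraically closed field over $R$ and $I\subset G(K)$ a finite set. Let $\Lambda$ be the product of the completed local rings of $G_K$ at $I$, filtered by the powers of its radical. Substitute $\Spec\Lambda_{W_\tau}$ for $G^n/W_\tau$ in $Z_\bullet$, and apply $H$. By Construction~\ref{filt}, the resulting complex has a complete filtration. Its graded pieces are $\Hom(K_n(\Z^I),H(K))$ and the homogeneous parts of $\Hom(K_n(V),\Lie H_K)$, where $V$ is the graded dual of $\gr\Lambda$.

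The latter are exact in degrees $\leq m+1$ by Lemma~\ref{weights}. So is the former, since $K_n(\Z^I)$ is a complex of finite free abelian groups to which that lemma applies modulo every prime. Hence the whole complex is exact in degrees $\leq m+1$. The same holds with $\Ga$ in place of $H$.

If $R$ is a field, take for $I$ the support of a cycle $z\in S^nG(K)$. The complexes of Lemma~\ref{local} at $z$ are direct factors of those just considered, and that lemma applies. If $G$ is finite, take $I=G(K)$, so that $\Lambda=\OO(G_K)$. We have then shown that $\Res_{Z_\bullet/R}H$ is exact in degrees $\leq m+1$ on $K$-points and on Lie algebras. We conclude by Lemma~\ref{smooth} and Remark~\ref{Weil}.
\end{proof}

\section{Main results}\label{Sec5}

We first treat finite group schemes over a ring. We then pass from finite groups to smooth groups over a field by descent along isogenies.

\subsection{Finite group schemes}

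\begin{Lemma}\label{finitefield}
Let $K$ be algebraically closed and $G,H\in\A_K$, with $G$ finite and $H$ smooth. Then $\Ext^i_{tr}(\ul G,\ul H)=0$ for $i\geq 2$.
\end{Lemma}

\begin{proof}
These groups are the cohomology of the complex $H(X_\bullet)$. Filter it by Construction~\ref{filt}, using the powers of the radical of $\OO(G)$. Homomorphisms $G^n\to G^{n'}$ respect the filtrations, so the faces do too. On graded rings they induce the corresponding homomorphisms for the finite group scheme $G'=\Spec\gr\OO(G)$.

The piece $\gr^0$ is $\Hom(P(\Spec K),H(K))$. Since $P(\Spec K)$ is a free resolution of the abelian group $G(K)$, this piece has no cohomology in degrees $\geq 2$. For $a\geq 1$, the piece $\gr^a$ is a direct factor of $\Lie H\otimes\Hom(P(G'),\ul{\Ga})$. It has no cohomology in degrees $\geq 2$ by Proposition~\ref{cot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Int1}]
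Let $m\geq 2$ and $N\geq(m+2)!$. Let $\W_N$ be the complex of smooth group schemes attached to $P^{\leq N}$ and $H$ by Remark~\ref{Weil}. Let $K$ be an algebraically closed field over $R$. By Proposition~\ref{trunc}, for $i\leq m$ we have
\begin{align*}
H^i(\W_N(K))&=\Ext^i_{tr}(\ul{G_K},\ul{H_K}),\\
H^i(\Lie\W_N\otimes K)&=\Lie H_K\otimes\Ext^i_{tr}(\ul{G_K},\ul{\Ga}).
\end{align*}
Both vanish for $2\leq i\leq m$ by Lemma~\ref{finitefield}. By Lemma~\ref{smooth}, the complex $\W_N$ is exact in these degrees. Moreover, $\ker(\W_N^1\to\W_N^2)$ is smooth, being a fiber of a smooth map.

Let us identify this kernel. A point of $\W_N^1$ is a family of symmetric maps $c_n\colon G^n\to H$ for $n\leq N$. It is a cocycle if and only if, for every partition $J_1,\ldots,J_s$ of $\{1,\ldots,n\}$,
\[
c_n(x)=\sum_ac_{|J_a|}(x_{J_a})+c_s\Big(\sum_{j\in J_1}x_j,\ldots,\sum_{j\in J_s}x_j\Big).
\]
This forces $c_1=0$, expresses all $c_n$ through $c_2$, and makes $c_2$ a symmetric $2$-cocycle. Conversely, a symmetric $2$-cocycle defines a commutative and associative addition on $G\times H$. The $H$-coordinates of the sums $\sum_j(x_j,0)$ then form such a family.

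So the kernel is $C^1(G,H)$, and $C^\bullet(G,H)=\tau^{\leq 1}\W_N$, compatibly in $N$. The inclusion of this complex into $\W_N$ is an isomorphism on cohomology sheaves in degrees $\leq m$. Since $m$ is arbitrary,
\[
R\Gamma_\et(R,C^\bullet(G,H))\simeq R\lim_NR\Gamma_\et(R,\W_N)\simeq\RHom_{tr}(\ul G,\ul H).
\]

Now let $H=\Gm$. The kernel of $\delta$ is $G^\vee$. Over an algebraically closed field, every extension of $G$ by $\Gm$ splits \cite[VIII, 3.3.1]{SGA7}. So $\delta$ is a surjective homomorphism of smooth group schemes. It is flat on fibers, hence faithfully flat. Thus $C^\bullet(G,\Gm)$ is a resolution of $G^\vee$ by smooth groups, and it computes flat cohomology. The formula for $\Ga$ is in Proposition~\ref{cot}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Int3}]
If a bounded complex of smooth $R$-groups is exact for the flat topology, then it is exact for the \'etale topology. Indeed, on geometric fibers its cycles are quotients of smooth groups, hence smooth, and Lemma~\ref{smooth} applies. Comparing two embeddings through their product, we see that $\rho(H)$ does not depend on $E$.

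The choice $E=\ker(\Res_{H^\vee/R}\Gm\to\Gm)$, where the map is evaluation at the origin, is functorial in $H$ and is zero for $H=0$. With this choice, short exact sequences in $\mathcal F_R$ give natural exact triangles. So $T^i(H)=\Ext^i_{tr}(\ul G,\rho(H))$ is a $\delta$-functor with $T^0(H)=\Hom(G,H)$. It remains to show that every $\xi\in T^i(H)$ with $i\geq 1$ is killed by an embedding of $H$ into a larger object of $\mathcal F_R$.

By Raynaud's theorem \cite[3.1.1]{BBM}, every object of $\mathcal F_R$ embeds into a projective abelian scheme. Embed $H$ into such a scheme $A$. The groups $\Ext^*_{tr}(\ul G,\ul A)$ are torsion, and $\rho(A[n])=[\ul A\xrightarrow{n}\ul A]$. Hence
\[
\colim_nT^i(A[n])=\Ext^i_{tr}(\ul G,\ul A)=H^i_\et(R,C^\bullet(G,A)).
\]
So it suffices to kill the image $\eta$ of $\xi$ in this group by enlarging $A$.

Replace $A$ by $\Res_{R'/R}A_{R'}$ for a sufficiently large finite \'etale $R'$. Then $\eta=0$ if $i\geq 2$. If $i=1$, then $\eta$ is the class of a cocycle $c\in C^1(G,A)(R)$. Let $\widetilde A$ be the extension of $G$ by $A$ defined by $c$, and let $n$ kill $G$. Then $\widetilde A[n]\in\mathcal F_R$ and $\widetilde A=(A\times\widetilde A[n])/A[n]$. Embed $\widetilde A[n]$ into a projective abelian scheme $A_1$. Then $\widetilde A$ embeds into $A'=(A\times A_1)/A[n]$. In $A'$, the cocycle $c$ is the coboundary of the section $G\to\widetilde A\subset A'$.
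\end{proof}

\subsection{Descent along isogenies}
From now on $k$ is a field and $\A=\A_k$.

Every $G\in\A$ embeds into a smooth group. Indeed, over some finite extension $k'$, the group $G$ is the sum of a smooth subgroup $G_1$ and a finite subgroup $N$. Embed $N$ into the smooth group $E=\Res_{N^\vee/k'}\Gm$. Then $G$ embeds into the Weil restriction of $(G_1\times E)/(G_1\cap N)$.

Quotients of smooth groups are smooth. Hence $D^b(\A)$ is the quotient of the homotopy category of bounded complexes of smooth groups by the acyclic complexes. The latter have smooth cycles, so they are exact for the \'etale topology. This defines $\rho$. For $G\in\A$ there is a natural map $\ul G\to\rho(G)$, which is an isomorphism if $G$ is smooth. We obtain maps
\[
c^i\colon\Ext^i_\A(G,H)\to\Ext^i_{tr}(\ul G,\rho(H)).
\]

\begin{Lemma}\label{shift}
Let $G\in\A$.
\begin{enumerate}
\item For smooth $H$, the maps $c^0$ and $c^1$ are bijective, and $c^2$ is injective.
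\item Suppose that, for all smooth $H$ and all $i\geq 2$, every class in $\Ext^i_{tr}(\ul G,\ul H)$ is killed by an embedding of $H$ into a smooth group. Then $c^i$ is bijective for all $i$ and all $H\in D^b(\A)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The statement on $c^0$ and $c^1$ is Lemma~\ref{low}. Every class in $\Ext^i_\A(G,H)$ with $i\geq 1$ is killed by an embedding of $H$ into a smooth group $H'$. Compare the long exact sequences of $0\to H\to H'\to H'/H\to 0$. If $c^{i-1}$ is bijective for all smooth groups, we find that $c^i$ is injective. Under the hypothesis of (2), the same comparison shows that $c^i$ is surjective. Finally, smooth groups generate $D^b(\A)$.
\end{proof}

\begin{Prop}\label{descent}
Let $k$ be algebraically closed, $G\in\A$ smooth, $N\subset G$ finite, and $H\in D^b(\A)$. The map $\ul N\to\rho(N)$ induces a quasi-isomorphism on $\RHom_{tr}(-,\rho(H))$ in each of the following cases:
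\begin{enumerate}
\item $N$ is \'etale;
\item $H=\Ga$;
\item $k$ has characteristic $p$ and $N$ is the kernel of the Frobenius $G\to G^{(p)}$.
\end{enumerate}
\end{Prop}

\begin{proof}
In case (1) the group $N$ is smooth, and there is nothing to prove. In the other cases we may assume that $H$ is a smooth group.

Let $G_j=G\times N^j$ be the \v{C}ech nerve of $G\to G_{-1}=G/N$. The normalized complex of $\ul{G_\bullet}$ is $[\ul N\to\ul G]$. So we must show that $\ul{G_\bullet}\to\ul{G_{-1}}$ induces a quasi-isomorphism on $\RHom_{tr}(-,\ul H)$. Apply the functorial resolution $P$ to each term. It is then enough to show, for each $W\subset\Sigma_n$, that $\RHom_{tr}(-,\ul H)$ vanishes on the augmented complex
\[
\ldots\to\Z_{tr}[G_1^n/W]\to\Z_{tr}[G_0^n/W]\to\Z_{tr}[G_{-1}^n/W].
\]
This is a finite complex over $G_{-1}^n/W$.

We use the following remark. By the Dold--Kan correspondence, the augmentation of an exact augmented cosimplicial vector space is a cosimplicial homotopy equivalence. So exactness is preserved by any functor, in particular by $V\mapsto(V^{\otimes n})^W$.

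In case (2), restrict to an open set $U^n/W$ with $U\subset G_{-1}$ affine. The complex of functions is obtained by applying this functor to the Amitsur complex of the faithfully flat map $G\times_{G_{-1}}U\to U$. Hence it is exact.

In case (3), we check the hypothesis of Lemma~\ref{local} for all $m$. Let $K$ be algebraically closed and $I\subset G_{-1}(K)$ finite. All the $G_j$ have the same $K$-points. Let $\Lambda_j$ be the product of the completed local rings of $(G_j)_K$ at $I$. In formal coordinates, each factor of $\Lambda_\bullet$ is the Amitsur complex of
\[
K[[y_1^p,\ldots,y_d^p]]\subset K[[y_1,\ldots,y_d]].
\]
Filter by giving every $y_i$ degree $1$. Then $\gr\Lambda_\bullet$ is exact, and so is $((\gr\Lambda_\bullet)^{\otimes n})^W$. By Construction~\ref{filt}, the pieces $\gr^a$ of $H((\Lambda_\bullet)_W)$ with $a\geq 1$ are exact. The piece $\gr^0$ is a constant augmented cosimplicial group, so it is exact too. Hence $H((\Lambda_\bullet)_W)$ is exact, and likewise for $\Ga$. The complexes of Lemma~\ref{local} are direct factors of these.
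\end{proof}

\subsection{Algebraic groups over a field}
We call a pair $(G,H)$ of objects of $D^b(\A)$ \emph{good} if $\rho$ is bijective on $\Hom(G,H[i])$ for all $i$. Good pairs are closed under cones in each variable.

Until the proof of Theorem~\ref{Int2}, the field $k$ is algebraically closed. We call $\Ga$, $\Gm$ and abelian varieties \emph{basic} groups. Every object of $\A$ is an iterated extension of basic groups and finite simple groups. The latter are the $\mu_\ell$ for all primes $\ell$ and, in characteristic $p$, also $\alpha_p$ and $\Z/p$. They are kernels of isogenies of $\Gm$ or $\Ga$. So basic groups generate $D^b(\A)$.

By Lemmas~\ref{finitefield} and~\ref{shift}, the maps $c^i$ are bijective when the first argument is finite. Therefore \emph{the pair $(N,H)$ is good in the three cases of Proposition~\ref{descent}}.

\begin{Lemma}\label{torsion}
Let $G$ be basic. Let $H$ be $\Gm$ or an abelian variety; if $G$ is an abelian variety, we also allow $H=\Ga$. Then $\Ext^i_{tr}(\ul G,\ul H)$ is torsion for $i\geq 2$.
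\end{Lemma}

\begin{proof}
If the characteristic is $p>0$ and $G$ or $H$ is $\Ga$, these groups are killed by $p$. We exclude this case. Fix $m\geq i$ and $N\geq(m+2)!$, and compute with $P^{\leq N}$, as Proposition~\ref{trunc} allows.

The map $x\mapsto\sum_{w\in W}wx$ descends to a correspondence from $G^n/W$ to $G^n$. Its composites with the quotient map are $\sum_ww$ and $|W|$. So there is a spectral sequence
\[
E_1^{r,j}=\bigoplus_\tau\big(H^j_\et(G^n,H)\otimes\Q\big)^{W_\tau}\Rightarrow\Ext^{r+j}_{tr}(P^{\leq N},\ul H)\otimes\Q,
\]
where $\tau$ has height $r$ and weight $n\leq N$. Multiplication by $2$ on $G$ acts on this spectral sequence. On $\Ext^i_{tr}(\ul G,\ul H)$ it acts as $2$. Its eigenvalues on $H^j_\et(G^n,H)\otimes\Q$ are as follows.
\begin{itemize}
\item If $H\neq\Ga$, then $H^0=H(k)\oplus\Hom(G^n,H)$, with eigenvalues $1$ and $2$.
\item If $H$ is an abelian variety, then $H^j$ is torsion for $j\geq 1$. Indeed, rational maps from smooth varieties to $H$ extend, so the sheaf $H$ on $G^n$ is a direct image from the generic point.
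\item If $H=\Gm$, then $H^j$ is torsion for $j\geq 2$ \cite[II, 1.4]{Gr}. The group $H^1$ is zero if $G$ is affine. Otherwise the eigenvalue is $2$ on $\operatorname{Pic}^0$ and $4$ on the N\'eron--Severi group.
\item If $H=\Ga$, then $H^j=\bigwedge^jH^1(G^n,\OO)$, with eigenvalue $2^j$.
\end{itemize}
So the eigenvalue $2$ occurs only for $j\leq 1$, and its eigenspace is an additive functor $\Phi_j$ of the group $G^n$. The corresponding part of the row $E_1^{\bullet,j}$ is $\Hom(Q_\bullet,\Phi_j(G))$. Here $Q_r=\bigoplus_\tau(\Q^n)_{W_\tau}$ is a complex which depends only on $N$.

It remains to see that $Q_\bullet$ is exact in degrees $1,\ldots,m$. It is the part of degree one in $y$ of $L(\Q[y]/(y^2))^{\leq N}$. By Proposition~\ref{cot} and Lemma~\ref{weights}, the homology of the latter in degrees $\leq m$ consists of the generator $y$ in $H_0$ and the relation $y^2$ in $H_1$. Only the first has degree one in $y$.
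\end{proof}

\begin{Lemma}\label{additive}
The pair $(G,\Ga)$ is good for every basic $G$.
\end{Lemma}

\begin{proof}
We first show that $\Ext^i_{tr}(\ul G,\ul{\Ga})=0$ for $i\geq 2$.

Let $G$ be affine. The complex $\Hom(P^{\leq N},\ul{\Ga})$ is the filtered union of the duals of the complexes $L(C^\vee)^{\leq N}$, where $C\subset\OO(G)$ runs over the finite-dimensional subcoalgebras containing $1$. By Propositions~\ref{cot} and~\ref{trunc} and Lemma~\ref{weights}, it suffices to find a cofinal family for which the algebras $C^\vee$ are complete intersections. For $\Gm$, take spans of monomials; then $C^\vee$ is a product of fields. For $\Ga$, take the polynomials of degree $<q$. In characteristic $0$ we get $k[y]/(y^q)$. In characteristic $p$, with $q=p^e$, we get $k[y_1,\ldots,y_e]/(y_1^p,\ldots,y_e^p)$.

Let $G$ be an abelian variety. In characteristic $0$ the groups are $k$-vector spaces, and they vanish by Lemma~\ref{torsion}. In characteristic $p$ they are killed by $p$, so they inject into $\Ext^i_{tr}(\rho(G[p]),\ul{\Ga})$. This group is zero by Proposition~\ref{descent} and Lemma~\ref{finitefield}.

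By Lemma~\ref{shift}(1), the functor $\Ext^2_\A(-,\Ga)$ vanishes on basic groups and on finite groups, hence on all of $\A$. Every class in $\Ext^i_\A(G,\Ga)$ with $i\geq 2$ is a Yoneda product with a class in $\Ext^2_\A(-,\Ga)$, so it is zero. Thus both sides vanish in degrees $\geq 2$, and they agree in degrees $0$ and $1$.
\end{proof}

\begin{Lemma}\label{finitetarget}
The pair $(G,H)$ is good for basic $G$ and finite $H$.
\end{Lemma}

\begin{proof}
We may assume that $H$ is simple. The cases $\alpha_p$ and $\Z/p$ follow from Lemma~\ref{additive}. Let $H=\mu_\ell$. We choose an isogeny $\phi\colon G\to G'$ as follows. It is multiplication by $\ell$ if $\ell$ is invertible in $k$, and it is the Frobenius if $\ell=p$ is the characteristic. Its kernel $N$ is as in case (1) or (3) of Proposition~\ref{descent}, so $(N,H)$ is good.

We claim that $\phi$ induces zero on both $\Hom(-,H[i])$ and $\Hom(\rho(-),\rho(H)[i])$. This is clear for multiplication by $\ell$. For $\ell=p$, the twist $X\mapsto X^{(p)}$ is an autoequivalence of $\A$ and of $Cor_k$. The Frobenius $F$ is a natural transformation from the identity to this twist in both categories, because $S^n(F_X)=F_{S^nX}$. Hence the same holds in $D^b(\A)$ and in $D(Sh_\et(Cor_k))$, compatibly with $\rho$. Every map from $G^{(p)}$ to $\mu_p[i]=\mu_p^{(p)}[i]$, on either side, has the form $f^{(p)}$. We have $f^{(p)}\circ F_G=F_{\mu_p}\circ f=0$, which proves the claim.

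We obtain short exact sequences
\[
0\to\Hom(G,H[i])\to\Hom(N,H[i])\to\Hom(G',H[i+1])\to 0,
\]
and the same after applying $\rho$. The comparison map is bijective in the middle. So it is injective on the left, for all $i$ and all basic $G$. Since $G'$ is basic, it is also injective on the right. Hence it is bijective on the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Int2}]
Let $k$ be algebraically closed. We must show that $(G,H)$ is good for basic $G$ and $H$. By Lemma~\ref{additive}, we may assume that $H$ is $\Gm$ or an abelian variety.

By Lemmas~\ref{shift}(1) and~\ref{torsion}, the functor $\Ext^2_\A(-,H)$ takes torsion values on basic groups. It does so on finite groups too, hence on all of $\A$. By Yoneda products, $\Ext^i_\A(G,H)$ is torsion for all $i\geq 2$. So $c^i\otimes\Q$ is bijective for all $i$. The sequences $0\to H[n]\to H\to H\to 0$, where $H[n]$ now denotes the $n$-torsion, give in the colimit an exact sequence
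\[
\ldots\to\colim_n\Ext^i_\A(G,H[n])\to\Ext^i_\A(G,H)\to\Ext^i_\A(G,H)\otimes\Q\to\ldots,
\]
and the same for sheaves. Lemma~\ref{finitetarget} and the five lemma show that $(G,H)$ is good.

Now let $k$ be arbitrary. Smooth groups generate $D^b(\A_k)$, so it suffices to check the hypothesis of Lemma~\ref{shift}(2) for smooth $G$. Let $H$ be smooth and $\xi\in\Ext^i_{tr}(\ul G,\ul H)$, with $i\geq 2$.

For a sheaf with transfers $F$ over an algebraic closure $\bar k$, put $\pi_*F(X)=F(X_{\bar k})$. The maps $X_{\bar k}\to X$ are integral, so $\pi_*$ is exact and $H^*_\et(X,\pi_*F)=H^*_\et(X_{\bar k},F)$. The resolution $P$ therefore gives
\[
\Ext^i_{tr}(\ul G,\pi_*F)=\Ext^i_{tr}(\ul{G_{\bar k}},F).
\]
By the algebraically closed case, the image of $\xi$ for $F=\ul{H_{\bar k}}$ is a Yoneda class. So it is killed by an embedding of $H_{\bar k}$ into a smooth group $H'$.

This embedding is defined over a finite extension of $k$. The sheaf $\pi_*\ul{H'}$ is the filtered colimit of the smooth groups $\Res_{k'/k}H'_{k'}$, over all sufficiently large finite extensions $k'$. The functor $\Ext^i_{tr}(P^{\leq N},-)$ commutes with filtered colimits, since each term of $P^{\leq N}$ is represented by a scheme of finite type. By Proposition~\ref{trunc}, the class $\xi$ is therefore killed by the embedding $H\to\Res_{k'/k}H'_{k'}$ for some $k'$.
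\end{proof}

\end{document}
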